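\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\un}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{On hyperbolic summation of Haar series and Fourier integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the almost everywhere convergence of hyperbolic Riesz means on $\R^d$, and of multiple Haar series summed over hyperbolic crosses. The maximal function of the first $N$ Haar sums is shown to have $L^p$ norm $O((\ln\ln N)^{(d-1)/2})$, whereas the classical methods give powers of $\ln N$. It follows that $(\ln\ln\ln|\xi|)^{d-1}$ is a Weyl multiplier for hyperbolic Riesz means of every positive order. We do not decide whether this last factor can be removed.
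\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the pointwise behaviour of multiple expansions whose frequencies are ordered by the size of the product $|\xi_1\cdots\xi_d|$.

We start from a classical fact. Let $(h_R)$ be the tensor Haar basis of $L^2(\R^d)$, indexed by the dyadic rectangles $R=I_1\times\dots\times I_d$.

\begin{theo}[Jessen--Marcinkiewicz--Zygmund \cite{JMZ}]
If $1<p<\infty$ and $f\in L^p(\R^d)$, then the rectangular sums
\[
\sum_{|I_1|\geq 2^{-n_1},\dots,|I_d|\geq 2^{-n_d}}\langle f,h_R\rangle h_R
\]
converge to $f$ almost everywhere as $\min_a n_a\to\infty$.
\end{theo}

In approximation theory one usually keeps instead the rectangles of volume $|R|\geq 2^{-n}$. This is summation over hyperbolic crosses (see \cite{DTU}). Its Fourier counterpart is the family of hyperbolic Riesz means, with multipliers
\[
\big(1-t^{-2}|\xi_1\cdots\xi_d|^2\big)_+^\alpha,
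\]
whose convergence in norm was studied by El-Kohen \cite{ElK} and Carbery \cite{Car}. Do these sums and means converge almost everywhere for every $f\in L^2$? To our knowledge this is open, even for $d=2$ and large $\alpha$.

For spherical means of $L^2$ functions only the order $\alpha=0$ is a problem (see \cite{Ash}), because every positive order can be compared with a positive kernel. No such comparison is available here. The bounds we know come from general principles. Consider the first $N$ Haar sums, or the Riesz means with $1\leq t\leq 2^N$. The Rademacher--Menshov inequality \cite{KS} bounds the maximal operator on $L^2$ by $C\ln N$. For $N$ uniformly smooth Marcinkiewicz multipliers, Honz\'ik \cite{Hon} proved the $L^p$ bound $C(\ln N)^{d/2}$ and showed that it is sharp in that generality. This extends the one-parameter theorem of Grafakos, Honz\'ik and Seeger \cite{GHS}. Powers of $\ln N$ are also unavoidable for general orderings of the Haar system, already in dimension one (see \cite{KS,KK}).

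\medskip

We show that for the hyperbolic ordering $\ln N$ can be replaced by $\ln\ln N$. The method comes from the proof of the Salem--Zygmund inequality for Hermite series by Imekraz, Robert and Thomann \cite[Section 4.1]{IRT}, which follows Kahane \cite{Kah}. That proof has two parts. At each point the series is subgaussian, with a variance controlled by a pointwise sum of squares. Then a crude Bernstein inequality shows that a large value persists on a set which is not too small. Only the logarithm of the loss in the second part enters the result.

We let the index $n$ of the partial sum play the role of the space variable. The function is not random, but the Haar functions supply the signs. We show that the $n$th sum, up to a rectangular sum, is subgaussian on each rectangle which enters at step $n$. This amounts to measuring a set of indices by the part of the square function which it carries. For this measure, the substitute for Bernstein's inequality loses only a power of $\ln N$.

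\medskip

We first prove the maximal inequality for Haar series, in all dimensions, for all $1<p<\infty$, and for every ordering compatible with the product order of the scales. We then transfer it to Riesz means for a class of non-elliptic symbols which contains $|\xi_1\cdots\xi_d|$.

These results fall short of a full answer to the question above. They replace the known loss by a power of its logarithm, and almost everywhere convergence for all of $L^2$ remains open.

\subsection{Functional analysis}

\subsubsection{The Haar system}
For $1\leq a\leq d$ and $j\in\Z$, let $E^a_j$ be the averaging operator in the variable $x_a$ over the dyadic intervals of length $2^{-j}$. Set
\[
D^a_j=E^a_{j+1}-E^a_j,\qquad D_k=D^1_{k_1}\cdots D^d_{k_d}\quad(k\in\Z^d).
\]
A dyadic rectangle has \emph{type} $k$ if $|I_a|=2^{-k_a}$ for all $a$. Thus $D_k$ is the projection on the Haar functions of type $k$, and $|D_kf|$ is constant on each rectangle of type $k$. For $\Gamma\subset\Z^d$ we write
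\[
H_\Gamma f=\sum_{k\in\Gamma}D_kf .
\]
We call $\Gamma$ a \emph{lower set} if $k\in\Gamma$ and $l\leq k$ (coordinatewise) imply $l\in\Gamma$. The hyperbolic crosses are the lower sets $\{k_1+\dots+k_d\leq n\}$.

\subsubsection{Three classical inequalities}
Let $M_au=\sup_jE^a_j|u|$ and $M=M_1\cdots M_d$. Almost everywhere, $Mu$ dominates $|u|$ and every dyadic average of $|u|$ in any subset of the variables. For a family $(u_i)$, write $\|(u_i)\|_p=\|(\sum_i|u_i|^2)^{1/2}\|_{L^p}$. Let $1<p<\infty$. We use the following results (see \cite{Gra,Ste}).

The Fefferman--Stein inequality gives
\begin{equation}\label{FS}
\|(Mu_i)\|_p\lesssim\|(u_i)\|_p .
\end{equation}
Paley's inequality for Hilbert-valued functions, and its iterate, give
\begin{equation}\label{LP}
\|(u_i)_i\|_p\approx\|(D^a_ju_i)_{i,j}\|_p\approx\|(D_ku_i)_{i,k}\|_p .
\end{equation}
Finally, let $m_i$ be multipliers which are smooth off the coordinate hyperplanes. The Marcinkiewicz multiplier theorem and Khintchine's inequality give
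\begin{equation}\label{Mar}
\|(m_i(D)f)_i\|_p\lesssim\Big(\max_{\beta\in\{0,1\}^d}\ \sup_\xi\sum_i|\xi^\beta\partial^\beta m_i(\xi)|\Big)\|f\|_p .
\end{equation}

\subsection{Probabilistic setting}
Let $X=\sum_j\zeta_j$ be a finite Haar sum in one variable, where $\zeta_j$ collects the intervals of length $2^{-j}$. It is a martingale with square function $s=(\sum_j|\zeta_j|^2)^{1/2}$. We need two known comparisons between $X$ and $s$, whose proofs are recalled in Section~\ref{annex}.

\begin{lemm}\label{subg}
Assume that $X$ is real and involves only subintervals of a dyadic interval $I$. Let $\PP$ be the normalized Lebesgue measure on $I$, and let $\bar s$ be the mean of $s$ over $I$. Then
\[
\forall\lambda\geq1,\qquad\PP\big[\,|X|>\lambda\max(s,\bar s)\,\big]\leq Ce^{-\lambda^2/10}.
\]
\end{lemm}

\begin{lemm}\label{ratio}
If $X$ takes values in a Hilbert space, then, with the convention $0/0=0$,
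\[
\int_\R\frac{|X|^4}{s^2}\leq10\int_\R|X|^2 .
\]
\end{lemm}

\section{Main results}

\subsection{Results for Haar series}
Throughout the paper we set
\[
L_2(N)=\ln\ln(N+16),\qquad L_3(t)=L_2\big(\ln(1+t)\big).
\]

\begin{theo}\label{haar}
Let $d\geq1$ and $1<p<\infty$. There is $C=C(d,p)$ such that, for all lower sets $\Gamma_1\subset\dots\subset\Gamma_N$ of $\Z^d$ and all $f\in L^p(\R^d)$,
\[
\Big\|\max_{1\leq n\leq N}|H_{\Gamma_n}f|\Big\|_p\leq C\,L_2(N)^{\frac{d-1}2}\|f\|_p .
\]
\end{theo}

In the plane the constant is therefore $O(\sqrt{\ln\ln N})$. For hyperbolic crosses we get the following criterion.

\begin{coro}\label{corhaar}
Let $d\geq2$, and let $f\in L^2(\R^d)$ satisfy
\[
\sum_RL_3(1/|R|)^{d-1}|\langle f,h_R\rangle|^2<\infty.
\]
Then $\sum_{|R|\geq2^{-n}}\langle f,h_R\rangle h_R$ converges to $f$ almost everywhere as $n\to\infty$.
\end{coro}

\subsection{Results for Riesz means}
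Consider a symbol
\begin{equation}\label{symb}
P(\xi)=\sum_{\gamma}c_\gamma|\xi_1|^{\gamma_1}\cdots|\xi_d|^{\gamma_d},
\end{equation}
where the sum is finite and nonempty, $c_\gamma>0$ and $\gamma\in[0,\infty)^d$. No ellipticity is assumed. For $\alpha>0$, let
\[
S^\alpha_t=\big(1-t^{-2}P(D)^2\big)_+^\alpha.
\]
The hyperbolic Riesz means correspond to $P(\xi)=|\xi_1\cdots\xi_d|$.

\begin{theo}\label{riesz}
Let $d\geq2$, $1<p<\infty$ and $\alpha>d\,|\frac2p-1|$. There is $C=C(d,p,\alpha,P)$ such that, for all $T\geq1$ and all Schwartz functions $f$,
\[
\Big\|\sup_{1\leq t\leq T}|S^\alpha_tf|\Big\|_p\leq C\,L_3(T)^{\frac{d-1}2}\|f\|_p .
\]
\end{theo}

For $p=2$ every $\alpha>0$ is allowed. By density the estimate extends to $f\in L^p$, and it provides a version of $S_t^\alpha f(x)$ which is continuous in $t\geq1$ for almost every $x$. We always use this version.

\begin{coro}\label{corriesz}
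Let $d\geq2$, $\alpha>0$ and $f\in L^2(\R^d)$.
\begin{enumerate}
\item[(i)] Almost everywhere, $S^\alpha_tf=o\big(L_3(t)^{\frac{d-1}2}\big)$ as $t\to\infty$.
\item[(ii)] If $\int L_3(P(\xi))^{d-1}|\widehat f(\xi)|^2d\xi<\infty$, then $S^\alpha_tf\to f$ almost everywhere.
\end{enumerate}
\end{coro}

Since $L_3(P(\xi))\lesssim L_3(|\xi|)$, the weight $(\ln\ln\ln|\xi|)^{d-1}$ at infinity suffices in (ii). The Rademacher--Menshov inequality requires the weight $(\ln\ln|\xi|)^2$.

\subsection{Notation and plan}
We write $A\lesssim B$ if $A\leq CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. The constants $c,C>0$ depend only on $d$, the Lebesgue exponents, $\alpha$ and $P$. They never depend on $N$ or on the lower sets.

Section~\ref{sechaar} treats Haar series and Section~\ref{secriesz} treats Riesz means. The two martingale lemmas are proved in Section~\ref{annex}.

\section{Proof of the results for Haar series}\label{sechaar}

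Fix lower sets $\Gamma_1\subset\dots\subset\Gamma_N$ and put $\Gamma_0=\emptyset$. We say that a rectangle has \emph{rank} $n$ if its type belongs to $\Gamma_n\setminus\Gamma_{n-1}$. By \eqref{LP} and density, it is enough to prove Theorem~\ref{haar} when $f$ is a real finite Haar sum. We write $F_n=H_{\Gamma_n}f$, so that $F_0=0$.

\subsection{The subgaussian estimate}
The variance will be controlled by
\begin{equation}\label{defG}
g=\Big(\sum_{a=1}^d\sum_{j\in\Z}\Big[M\big(\max_{n\leq N}|D^a_jF_n|\big)\Big]^2\Big)^{1/2},\qquad G=Mf+Mg.
\end{equation}
Each inner maximum involves a summation in only $d-1$ variables, which will allow an induction on $d$.

\begin{prop}\label{key}
For every $\lambda\geq1$, every $1\leq n\leq N$ and every rectangle $R$ of rank $n$,
\[
\big|\{x\in R:\ |F_n(x)|>d\lambda\,G(x)\}\big|\leq Ce^{-\lambda^2/10}|R| .
\]
\end{prop}

\begin{proof}
Let $k$ be the type of $R=I_1\times\dots\times I_d$. Since $k\in\Gamma_n$ and $\Gamma_n$ is a lower set, it contains every $l\leq k$. We sort its other elements according to the first coordinate $a$ for which $l_a>k_a$. This gives
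\[
F_n=E^1_{k_1+1}\cdots E^d_{k_d+1}f+\sum_{a=1}^dX_a,\qquad X_a=\sum_{j>k_a}\Big(\prod_{b<a}E^b_{k_b+1}\Big)D^a_jF_n .
\]
The first term is bounded by $Mf$.

Fix $a$ and freeze all the variables except $x_a$. Only indices $j>k_a$ occur in $X_a$, so its restriction to $I_a$ is a finite Haar sum over subintervals of $I_a$. By \eqref{defG}, its square function satisfies $s\leq g$. Hence $\max(s,\bar s)\leq Mg$ almost everywhere on $R$. Lemma~\ref{subg} and Fubini's theorem show that $|X_a|\leq\lambda Mg$ on $R$, outside a set of measure at most $Ce^{-\lambda^2/10}|R|$. We conclude by summing over $a$.
\end{proof}

\subsection{A substitute for Bernstein's inequality}
The next lemma says that a Haar sum cannot concentrate on a set which is thin in each of its rectangles.

\begin{lemm}\label{thin}
Let $\Gamma\subset\Z^d$, and let $E\subset\R^d$ be a measurable set such that $|E\cap R|\leq\delta|R|$ for every rectangle $R$ whose type is in $\Gamma$. Then
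\[
\forall u\in L^2(\R^d),\qquad\int_E|H_\Gamma u|^2\leq10\,\delta^{2^{-d}}\|H_\Gamma u\|_2^2 .
\]
\end{lemm}

\begin{proof}
We may assume that $u=H_\Gamma u$ is a finite Haar sum with $\|u\|_2=1$. Let $s_0=|u|$ and
\[
s_a=\Big(\sum_{j_1,\dots,j_a}|D^1_{j_1}\cdots D^a_{j_a}u|^2\Big)^{1/2},\qquad1\leq a\leq d .
\]
All these functions have norm $1$ in $L^2$. As a function of $x_a$, the vector $(D^1_{j_1}\cdots D^{a-1}_{j_{a-1}}u)_{j_1,\dots,j_{a-1}}$ has length $s_{a-1}$ and square function $s_a$. Lemma~\ref{ratio} and the Cauchy--Schwarz inequality give
\[
\int_Es_{a-1}^2\leq\Big(\int_{\R^d}\frac{s_{a-1}^4}{s_a^2}\Big)^{1/2}\Big(\int_Es_a^2\Big)^{1/2}\leq\Big(10\int_Es_a^2\Big)^{1/2}.
\]
Moreover
\[
\int_Es_d^2=\sum_R|\langle u,h_R\rangle|^2\frac{|E\cap R|}{|R|}\leq\delta .
\]
By downward induction, $\int_Es_a^2\leq10\,\delta^{2^{a-d}}$ for all $a$. The case $a=0$ is the claim.
\end{proof}

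We apply this to the excursions of $n\mapsto|F_n(x)|$ above the height $d\lambda G(x)$. For each integer $0\leq r\leq\log_2N$, let $\mathcal J_r$ be the set of intervals of integers $J=(m2^r,(m+1)2^r]$ contained in $(0,N]$. For $J=(n',n'']$, define
\[
Q_J=H_{\Gamma_{n''}\setminus\Gamma_{n'}},\qquad E_J=\{x:\ |F_n(x)|>d\lambda\,G(x)\ \text{for all }n\in J\}.
\]

\begin{prop}\label{excur}
Let $\lambda\geq1$. We have the pointwise bound
\begin{equation}\label{point}
\max_{n\leq N}|F_n|\leq d\lambda\,G+\sqrt2\sum_{0\leq r\leq\log_2N}\Big(\sum_{J\in\mathcal J_r}\un_{E_J}|Q_Jf|^2\Big)^{1/2}.
\end{equation}
Moreover, for every $r$ and every $u\in L^2(\R^d)$,
\begin{equation}\label{small}
\sum_{J\in\mathcal J_r}\|\un_{E_J}Q_Ju\|_2^2\leq Ce^{-c\lambda^2}\|u\|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ and $n$. Let $t$ be the largest integer in $[0,n]$ with $|F_t(x)|\leq d\lambda G(x)$, which exists because $F_0=0$. The interval $(t,n]$ is the disjoint union of its maximal dyadic subintervals $J$, and at most two of them have the same length. By the choice of $t$, we have $x\in E_J$ for each of them. Since $F_n-F_t=\sum_JQ_Jf$, we get \eqref{point}.

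A rectangle $R$ which occurs in $Q_J$ has some rank $n\in J$, and $E_J\subset\{|F_n|>d\lambda G\}$. By Proposition~\ref{key},
\[
|E_J\cap R|\leq Ce^{-\lambda^2/10}|R|.
\]
Lemma~\ref{thin} then gives $\|\un_{E_J}Q_Ju\|_2^2\leq Ce^{-c\lambda^2}\|Q_Ju\|_2^2$. The projections $Q_J$, $J\in\mathcal J_r$, are mutually orthogonal, and \eqref{small} follows.
\end{proof}

The sets $E_J$ depend on $f$, but \eqref{small} holds for all $u$. This is what allows us to interpolate below.

\subsection{Proof of Theorem~\ref{haar}}
We prove a vector-valued statement by induction on $d$. Let $(f_i)$ be a finite family of real finite Haar sums. Let each $f_i$ have its own chain of lower sets $\Gamma_{i,1}\subset\dots\subset\Gamma_{i,N}$, and put $F_{i,n}=H_{\Gamma_{i,n}}f_i$. We claim that
\begin{equation}\label{vect}
\big\|\big(\max_{n\leq N}|F_{i,n}|\big)_i\big\|_p\lesssim L_2(N)^{\frac{d-1}2}\|(f_i)\|_p .
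\end{equation}
If $d=1$, a lower set is empty, a half-line, or $\Z$. Hence $|F_{i,n}|\leq Mf_i$, and \eqref{vect} follows from \eqref{FS}.

Let $d\geq2$ and assume \eqref{vect} in dimension $d-1$. We apply Proposition~\ref{excur} to each $f_i$ with the same $\lambda$, and denote the resulting objects by $G_i$, $Q_{i,J}$ and $E_{i,J}$.

\smallskip
\noindent\textbf{Step 1: the main term.}
Fix $a$, $j$ and $x_a$. As a function of the other variables, $D^a_jF_{i,n}$ is the sum of the Haar series of $D^a_jf_i$ over the slice $\{k\in\Gamma_{i,n}:k_a=j\}$. These slices form a chain of lower sets of $\Z^{d-1}$. We apply the induction hypothesis to the family indexed by $(i,j)$, integrate in $x_a$, and use \eqref{LP}:
\[
\big\|\big(\max_n|D^a_jF_{i,n}|\big)_{i,j}\big\|_p\lesssim L_2(N)^{\frac{d-2}2}\|(D^a_jf_i)_{i,j}\|_p\lesssim L_2(N)^{\frac{d-2}2}\|(f_i)\|_p .
\]
Two applications of \eqref{FS} now give
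\begin{equation}\label{boundG}
\|(G_i)\|_p\lesssim L_2(N)^{\frac{d-2}2}\|(f_i)\|_p .
\end{equation}

\noindent\textbf{Step 2: the excursions.}
Keep the sets $E_{i,J}$ fixed and consider the linear map
\[
U_r:\ (u_i)_i\longmapsto\big(\un_{E_{i,J}}Q_{i,J}u_i\big)_{i,\,J\in\mathcal J_r}.
\]
By \eqref{small}, its norm on $L^2(\ell^2)$ is at most $Ce^{-c\lambda^2}$. For each $i$, the operators $Q_{i,J}$ with $J\in\mathcal J_r$ involve disjoint sets of types. Dropping the indicator functions and using \eqref{LP} twice, we see that $U_r$ has norm at most $C_q$ on $L^q(\ell^2)$, for every $1<q<\infty$. By interpolation, its norm on $L^p(\ell^2)$ is at most $Ce^{-c_0\lambda^2}$, with $c_0=c_0(d,p)\in(0,1]$.

\smallskip
\noindent\textbf{Step 3: the choice of $\lambda$.}
From \eqref{point}, \eqref{boundG} and Step 2, we obtain
\[
\big\|\big(\max_{n\leq N}|F_{i,n}|\big)_i\big\|_p\lesssim\Big(\lambda\,L_2(N)^{\frac{d-2}2}+\ln(N+16)\,e^{-c_0\lambda^2}\Big)\|(f_i)\|_p .
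\]
The choice $\lambda^2=L_2(N)/c_0$ yields \eqref{vect}. Theorem~\ref{haar} is the case of a single function. \qed

\subsection{Proof of Corollary~\ref{corhaar}}
Let $H_n$ be the sum over $|R|\geq2^{-n}$. For $m\geq1$, put $n_m=\lceil e^{e^m}\rceil$ and $f_m=(H_{n_{m+1}}-H_{n_m})f$. The hypothesis implies that $\sum_mm^{d-1}\|f_m\|_2^2<\infty$. Since $d\geq2$,
\[
\sum_m\|f-H_{n_m}f\|_2^2=\sum_mm\|f_m\|_2^2<\infty ,
\]
so $H_{n_m}f\to f$ almost everywhere. For $n_m\leq n\leq n_{m+1}$ we have $H_nf-H_{n_m}f=H_nf_m$. By Theorem~\ref{haar},
\[
\sum_m\Big\|\max_{n_m\leq n\leq n_{m+1}}|H_nf_m|\Big\|_2^2\lesssim\sum_mm^{d-1}\|f_m\|_2^2<\infty .
\]
These maxima therefore tend to $0$ almost everywhere. \qed

\section{Proof of the results for Riesz means}\label{secriesz}

Let $P$ be as in \eqref{symb}, and set $\sigma(k)=\log_2P(2^{k_1},\dots,2^{k_d})$. The function $\sigma$ is Lipschitz on $\Z^d$ and nondecreasing in each variable. Thus the sets $\Gamma_n=\{k:\sigma(k)\leq n\}$ form a chain of lower sets. In this section we write $H_n=H_{\Gamma_n}$. We shall also use the elementary bound
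\begin{equation}\label{derP}
|\xi^\beta\partial^\beta P(\xi)|\lesssim P(\xi),\qquad\beta\in\{0,1\}^d .
\end{equation}

\subsection{From Haar sums to smooth sums}
Fix an even function $\psi\in C_c^\infty(\R)$, supported in $\{\frac12\leq|s|\leq2\}$, such that $\sum_j\psi(2^{-j}s)=1$ for $s\neq0$. Let $\Psi_k$ be the operator with multiplier $\prod_a\psi(2^{-k_a}\xi_a)$, and let $V_n=\sum_{k\in\Gamma_n}\Psi_k$. We compare $V_n$ with $H_n$ through the almost orthogonality of Haar and Littlewood--Paley projections, a device also used in \cite{GHS,Hon}.

\begin{lemm}\label{transfer}
For $1<p<\infty$ and every Schwartz function $f$, we have $\|(V_nf-H_nf)_{n\in\Z}\|_p\lesssim\|f\|_p$.
\end{lemm}

\begin{proof}
We begin in one variable. Let $h$ be the Haar function of $[0,1)$, so that $|\widehat h(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$. Then
\[
\sup_\xi\sum_{l\in\Z}\big|\psi(2^{-m}(\xi+2\pi l))\,\widehat h(\xi+2\pi l)\big|^2\lesssim2^{-|m|},\qquad m\in\Z .
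\]
A combination $u$ of integer translates of $h$ has Fourier transform $\widehat h$ times a $2\pi$-periodic function. Hence $\|\psi(2^{-m}D)u\|_2\lesssim2^{-|m|/2}\|u\|_2$. By duality, scaling and tensorization,
\[
\|D_k\Psi_{k+m}\|_{L^2\to L^2}\lesssim2^{-|m|/2},\qquad k,m\in\Z^d,
\]
where $|m|=\sum_a|m_a|$.

The multipliers of the $\Psi_k$ have boundedly overlapping supports. So the map $B_mf=(D_k\Psi_{k+m}f)_k$ has norm $O(2^{-|m|/2})$ from $L^2$ to $L^2(\ell^2)$. Since $|D_ku|\leq2^dMu$, the inequalities \eqref{FS} and \eqref{Mar} show that $B_m$ has norm $O(1)$ from $L^q$ to $L^q(\ell^2)$, for every $1<q<\infty$. By interpolation, $\|B_mf\|_p\lesssim2^{-c|m|}\|f\|_p$.

Now write
\[
V_n-H_n=\sum_{m\in\Z^d}\sum_{k\in\Z^d}\epsilon_{n,k,m}\,D_k\Psi_{k+m},\qquad\epsilon_{n,k,m}=\un_{\sigma(k+m)\leq n}-\un_{\sigma(k)\leq n}.
\]
As $\sigma$ is Lipschitz, $\sum_n\epsilon_{n,k,m}^2\lesssim1+|m|$. Applying \eqref{LP} for each $m$, we get
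\[
\|(V_nf-H_nf)_n\|_p\lesssim\sum_m(1+|m|)^{1/2}\|B_mf\|_p\lesssim\|f\|_p .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{riesz}}
We first treat the means $W_t=e^{-P(D)^2/t^2}$. For $2^n\leq t\leq2^{n+1}$,
\[
|W_tf-V_nf|\leq|(W_{2^n}-V_n)f|+\int_1^2|\partial_uW_{u2^n}f|\,du .
\]
Put $y=2^{-n}P(\xi)$. We have $P\approx2^{\sigma(k)}$ on the support of the multiplier of $\Psi_k$. Hence the multiplier of $V_n$ equals $1$ for $y\leq c$ and vanishes for $y\geq C$.

Let $m_n$ be the multiplier of $W_{2^n}-V_n$, or that of $\partial_uW_{u2^n}$. By \eqref{derP},
\[
|\xi^\beta\partial^\beta m_n(\xi)|\lesssim\min(y,y^{-1}),\qquad\beta\in\{0,1\}^d,
\]
uniformly in $u\in[1,2]$. The sum over $n$ of the right-hand side is bounded, so \eqref{Mar} applies. Together with Lemma~\ref{transfer} and Theorem~\ref{haar}, this gives
\begin{equation}\label{heat}
\Big\|\sup_{1\leq t\leq T}|W_tf|\Big\|_p\leq\Big\|\max_{0\leq n\leq\log_2T}|H_nf|\Big\|_p+C\|f\|_p\lesssim L_3(T)^{\frac{d-1}2}\|f\|_p .
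\end{equation}

We pass to the Riesz means by the Mellin transform, following Cowling \cite{Cow}. Let $b(s)=(1-s^2)_+^\alpha-e^{-s^2}$. In terms of Euler's Gamma function,
\[
\widetilde b(\tau):=\int_0^\infty b(s)s^{i\tau-1}ds=\frac12\,\Gamma\Big(\frac{i\tau}2\Big)\Big(\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+1+i\tau/2)}-1\Big).
\]
This is bounded near $\tau=0$, and Stirling's formula gives $|\widetilde b(\tau)|\lesssim(1+|\tau|)^{-1-\alpha}$. By Mellin inversion,
\begin{equation}\label{mellin}
\sup_{t>0}|S^\alpha_tf-W_tf|\leq\frac1{2\pi}\int_\R|\widetilde b(\tau)|\,|P(D)^{-i\tau}f|\,d\tau .
\end{equation}
The operator $P(D)^{-i\tau}$ is unitary on $L^2$. By \eqref{Mar} and \eqref{derP}, it has norm $O((1+|\tau|)^d)$ on $L^q$ for every $1<q<\infty$. Interpolating with $q$ close to $1$ or to $\infty$, we find that its norm on $L^p$ is $O((1+|\tau|)^\kappa)$ for any $\kappa>d|\frac2p-1|$. We choose such a $\kappa$ smaller than $\alpha$. Then the right-hand side of \eqref{mellin} has $L^p$ norm $O(\|f\|_p)$, and we conclude with \eqref{heat}. \qed

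\subsection{Proof of Corollary~\ref{corriesz}}
Let $t_0=0$ and $t_m=\exp\exp\exp m$ for $m\geq1$. Put
\[
f_m=\un_{[t_m,t_{m+1})}(P(D))f,\qquad v_m=f_0+\dots+f_{m-2}.
\]
For $m\geq2$ and $t_m\leq t\leq t_{m+1}$, we have $L_3(t)\approx m$ and
\[
S^\alpha_tf-v_m=S^\alpha_t(f_{m-1}+f_m)-\int_t^\infty\partial_uS^\alpha_uv_m\,du .
\]
On the support of $\widehat v_m$ we have $P\leq t_{m-1}$. Hence $\|\partial_uS^\alpha_uv_m\|_2\lesssim t_{m-1}^2u^{-3}\|f\|_2$ for $u\geq t_m$. Let
\[
\rho_m=\sup_{t_m\leq t\leq t_{m+1}}|S^\alpha_tf-v_m|.
\]
By Theorem~\ref{riesz},
\begin{equation}\label{rho}
\|\rho_m\|_2^2\lesssim m^{d-1}\big(\|f_{m-1}\|_2^2+\|f_m\|_2^2\big)+2^{-m}\|f\|_2^2 .
\end{equation}

For any $f\in L^2$, \eqref{rho} shows that $\sum_mm^{1-d}\rho_m^2<\infty$ almost everywhere, so $\rho_m=o(m^{(d-1)/2})$. We also have $\sum_m|f_m|^2<\infty$ almost everywhere, so $v_m=o(m^{1/2})$ by the Cauchy--Schwarz inequality. This proves (i).

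Under the hypothesis of (ii), $\sum_mm^{d-1}\|f_m\|_2^2<\infty$. Then $\sum_m\|\rho_m\|_2^2$ and $\sum_m\|f-v_m\|_2^2$ are both finite. Thus $\rho_m\to0$ and $v_m\to f$ almost everywhere, which proves (ii). \qed

\section{Annex: two inequalities for dyadic martingales}\label{annex}

Lemma~\ref{subg} is a self-normalized form of the inequality of Chang, Wilson and Wolff \cite{CWW}. Lemma~\ref{ratio} is a ratio inequality of the kind introduced by R.~Fefferman, Gundy, Silverstein and Stein \cite{FGSS}.

Write $X_j=\sum_{i\leq j}\zeta_i$ and $s_j^2=\sum_{i\leq j}|\zeta_i|^2$. On a dyadic interval of length $2^{-j}$, the functions $X_{j-1}$, $s_{j-1}$ and $s_j$ are constant, and $\zeta_j$ takes opposite values $\pm v$ on the two halves.

\subsection{Proof of Lemma~\ref{subg}}
Since $\cosh(\theta v)\leq e^{\theta^2v^2/2}$, the sequence $\exp(\theta X_j-\theta^2s_j^2/2)$ is a supermartingale on $I$ for every real $\theta$. For $u,w>0$, Markov's inequality with $\theta=\pm u/w^2$ gives
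\[
\PP\big[\,|X|>u,\ s\leq w\,\big]\leq2e^{-u^2/(2w^2)}.
\]
We may assume that $\bar s>0$. Let $K=\lceil\lambda^2\rceil$. The probability in the lemma is at most
\[
\PP[s>2^K\bar s]+\sum_{i=0}^{K-1}\PP\big[\,|X|>\lambda2^i\bar s,\ s\leq2^{i+1}\bar s\,\big]\leq2^{-K}+2Ke^{-\lambda^2/8},
\]
which is $O(e^{-\lambda^2/10})$. \qed

\subsection{Proof of Lemma~\ref{ratio}}
Consider a dyadic interval of length $2^{-j}$ on which $v\neq0$, and put $u=|X_{j-1}|^2/s_j^2$. The mean of $|X_j|^4$ over this interval is at most
\[
|X_{j-1}|^4+6|X_{j-1}|^2|v|^2+|v|^4 .
\]
We also have $|v|\leq s_j$ and
\[
\frac{|X_{j-1}|^4}{s_j^2}-\frac{|X_{j-1}|^4}{s_{j-1}^2}\leq-u^2|v|^2,
\]
where both sides vanish if $s_{j-1}=0$. Hence the mean of $|X_j|^4/s_j^2-|X_{j-1}|^4/s_{j-1}^2$ is at most
\[
(-u^2+6u+1)|v|^2\leq10|v|^2 .
\]
This difference vanishes on the intervals where $v=0$. Summing over the intervals and over $j$, we obtain
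\[
\int|X|^4/s^2\leq10\sum_j\|\zeta_j\|_2^2=10\|X\|_2^2.
\]
\qed

\end{document}
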